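\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Explicit self-maps of $\C^*$ with escaping Fatou components]
{Explicit self-maps of the punctured plane with escaping Fatou components
of any itinerary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'i-Pete showed that, among the transcendental self-maps of
$\C^*=\C\setminus\{0\}$ of any given index, every essential itinerary is
realised by a wandering domain and every periodic one by a hyperbolic Baker
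domain. His proofs rest on tangential approximation by entire functions.
We give short proofs of both theorems that need no approximation theory.
The maps commute with $z\mapsto 1/z$ and are given by explicit formulas.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic function $f:\C^*\to\C^*$ with essential singularities at zero
and at infinity is called a \textit{transcendental self-map of} $\C^*$.
Equivalently,
\[
f(z)=z^n\exp\bigl(g(z)+h(1/z)\bigr)
\]
for two non-constant entire functions $g,h$ and an integer $n$, the
\textit{index} of $f$. The \textit{Fatou set} of $f$ is the largest open
subset of $\C^*$ on which the iterates $f^k$ form a normal family, and its
components are the \textit{Fatou components}. A Fatou component $U$ is a
\textit{wandering domain} if the sets $f^k(U)$, $k\geqslant0$, lie in pairwise
distinct Fatou components. It is \textit{periodic} if $f^N(U)\subseteq U$ for
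some $N\geqslant 1$, and the least such $N$ is its \textit{period}.

The \textit{escaping set} $I(f)$ consists of the points whose orbit has no
accumulation point in $\C^*$. Such an orbit may move back and forth between
zero and infinity, and Mart\'i-Pete \cite{Mar14} recorded this by a sequence
$e=(e_k)\in\{0,\infty\}^{\N_0}$, the \textit{essential itinerary}. To each
such sequence corresponds the set
\[
I_e(f):=\{z\in I(f) : \exists\,\ell,m\in\N_0\ \forall k\in\N_0,\
|f^{k+\ell}(z)|>1\Leftrightarrow e_{k+m}=\infty\}.
\]

Escaping wandering domains in $\C^*$ were obtained from approximation theory
by Baker \cite{Bak87} and Kotus \cite{Kot90}, with constant or alternating
itineraries. The general case is the first of the two main results of
\cite{Mar18}.

\begin{thm}[{\cite[Theorem~1.1]{Mar18}}]\label{thm:wd}
Let $e\in\{0,\infty\}^{\N_0}$ and $n\in\Z$. Then some transcendental self-map
$f$ of $\C^*$ of index $n$ has a wandering domain that lies in $I_e(f)$.
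\end{thm}

A periodic Fatou component $U\subseteq I(f)$ is a \textit{Baker domain}. By
work of Cowen \cite{Cow81} and of Fagella and Henriksen \cite{FH06},
identifying the points of $U$ that lie in the same grand orbit produces an
annulus of finite modulus, a punctured disc or a punctured plane. In the first
case $U$ is called \textit{hyperbolic}. Kotus \cite{Kot90} found invariant
Baker domains in $\C^*$, and the second main result of \cite{Mar18} covers all
periodic itineraries.

\begin{thm}[{\cite[Theorem~1.2]{Mar18}}]\label{thm:bd}
Let $e\in\{0,\infty\}^{\N_0}$ be periodic and let $n\in\Z$. Then some
transcendental self-map $f$ of $\C^*$ of index $n$ has a hyperbolic Baker
domain that lies in $I_e(f)$.
\end{thm}

The only earlier proofs that we know of are the original ones. There $g$ and
$h$ come from Nersesyan's theorem and from a theorem on tangential
approximation in sectors. Auxiliary attracting basins and Baker's theorem on
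the connectivity of Fatou components serve to keep the components apart.

In this paper we take $h=-g$ and write $g$ down; see \eqref{eq:g-wd} and
\eqref{eq:g-bd}. No auxiliary basins are required, because the nature of the
components can be read off from the speed of escape. In Theorem~\ref{thm:wd}
the orbits escape too fast for a component to be periodic. In
Theorem~\ref{thm:bd} they escape geometrically while the positive real axis
contains no escaping point, and this forces the Baker domain to be hyperbolic.
Apart from textbook complex analysis we use only Cowen's theorem, on which the
notion of a hyperbolic Baker domain is based.

We keep the geometric plan of \cite{Mar18}: a chain of bounded sets for the
wandering domain, as in \cite{Bak87}, and for the Baker domain a cycle of
sectors on which $f$ is close to a linear map or to the reciprocal of one.
Excluding periodicity by means of the speed of escape is a well-known device
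for entire functions (see \cite[Lemma~7]{Ber93}). So is the use of rotational
symmetry to obtain cycles of Baker domains (see \cite{RS99}).

In the introduction of \cite{Mar18}, explicit examples with a given itinerary
are described as seemingly hard to find, and a concrete map is requested with
an escaping Fatou component that accumulates at both singularities. Our
formulas provide such examples. For the alternating itinerary there is an
elementary one.

\begin{ex}\label{ex:two}
The map $f(z)=z^{-1}\exp\bigl(e^{-z}-e^{-1/z}\bigr)$ has a hyperbolic Baker
domain of period two with essential itinerary $(\infty,0,\infty,0,\dots)$.
\end{ex}

\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} contains three lemmas common to both constructions.
Section~\ref{sec:wd} is devoted to Theorem~\ref{thm:wd}, and
Section~\ref{sec:bd} to Theorem~\ref{thm:bd} and Example~\ref{ex:two}.

\medskip
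\noindent\textbf{Notation.}
We write $\N_0=\{0,1,2,\dots\}$, $D(a,r)$ for the open disc with centre $a$
and radius $r$, and $\log$ for the principal logarithm. For $X\subseteq\C^*$
and $s=\pm1$ we put $X^s:=\{z^s:z\in X\}$. The hyperbolic distance in a domain
$U$, with curvature $-1$, is $\rho_U$. For $M\in\N$,
\[
S_M:=\{z\in\C^*:|\arg z|<1/M\}.
\]
This sector is closed under addition, and $\Re (z^M)>|z|^M/2$ on it because
$\cos1>1/2$.

\section{Preliminaries on itineraries and two entire functions}
\label{sec:prelim}

We begin with a version of Baker's distortion estimate
\cite[Lemma~7]{Ber93}. For its last assertion, see also
\cite[Lemma~3.1]{EMS19}.

\begin{lem}\label{lem:harnack}
Let $f$ be a transcendental self-map of $\C^*$ and let $U$ be a Fatou
component that meets $I(f)$. Then $\bigl|\log|f^k|\bigr|\to\infty$ locally
uniformly in $U$, and for any $z,w\in U$ there is $C>1$ such that
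\begin{equation}\label{eq:harnack}
\frac1C\leqslant\frac{\log|f^k(w)|}{\log|f^k(z)|}\leqslant C
\quad\text{for all large }k.
\end{equation}
In particular, if $U$ meets $I_e(f)$, then $U\subseteq I_e(f)$.
\end{lem}

\begin{proof}
The iterates omit $0$ and $\infty$, while each of their limit functions in $U$
takes one of these values at an escaping point. By Hurwitz's theorem every
limit function is identically $0$ or $\infty$, which gives the first claim.
Choose a domain $W$ that contains $z$ and $w$ and has compact closure in $U$.
For large $k$ the harmonic function $\log|f^k|$ has no zero in $W$, so it has
constant sign there, and \eqref{eq:harnack} is Harnack's inequality.
\end{proof}

From now on $e$ and $n$ are fixed. We encode $e$ by the signs
\[
\eps_k:=\begin{cases}+1,&\text{if }e_k=\infty,\\-1,&\text{if }e_k=0,\end{cases}
\qquad s_k:=\eps_k\eps_{k+1}.
\]
All our maps have the form
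\begin{equation}\label{eq:f}
f(z)=z^n\exp\bigl(g(z)-g(1/z)\bigr),
\end{equation}
where $g$ is a non-constant entire function with $g(0)=0$. Such an $f$ is a
transcendental self-map of $\C^*$ of index $n$, and it satisfies
\begin{equation}\label{eq:sym}
f(1/z)=1/f(z),\qquad
f(z)=z^n\exp\bigl(g(z)+O(1/z)\bigr)\quad\text{as }z\to\infty.
\end{equation}
Thanks to the symmetry, we only have to control $f$ near infinity.

\begin{lem}\label{lem:chain}
Let $f$ be as in \eqref{eq:f}, and let $D_k\subseteq\C^*$, $k\geqslant K$, be
domains such that $\operatorname{dist}(0,D_k)\to\infty$ and
\begin{equation}\label{eq:chain}
f(D_k)^{s_k}\subseteq D_{k+1}\quad\text{for }k\geqslant K.
\end{equation}
Then $f(D_k^{\eps_k})\subseteq D_{k+1}^{\eps_{k+1}}$, and $D_k^{\eps_k}$ lies
in a Fatou component $U_k\subseteq I_e(f)$, for all $k\geqslant K$.
\end{lem}

\begin{proof}
For $z\in D_k$ we have
$f(z^{\eps_k})=f(z)^{\eps_k}=(f(z)^{s_k})^{\eps_{k+1}}\in
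D_{k+1}^{\eps_{k+1}}$. Hence $D_k^{\eps_k}\subseteq I_e(f)$, and every
subsequence of the iterates has a further subsequence that tends to $0$ or to
$\infty$ uniformly on $D_k^{\eps_k}$. So this domain lies in a Fatou
component, which is contained in $I_e(f)$ by Lemma~\ref{lem:harnack}.
\end{proof}

We shall build $g$ from exponentials and two classical entire functions,
\[
E(z):=\int_0^z\frac{1-e^{-t}}{t}\,dt,\qquad
u_M(z):=\int_0^z e^{-t^M}dt\bigg/\int_0^{+\infty}e^{-t^M}dt\quad(M\in\N).
\]
The first is the entire exponential integral, which stands in for the
logarithm. The second is the standard example of a function of order $M$ with
$M$ finite asymptotic values.

\begin{lem}\label{lem:asymp}
There is a real constant $\gamma$ such that, as $z\to\infty$,
\[
E(z)=\log z+\gamma+O(z^{-2})\ \text{ in }S_1,\qquad
u_M(\zeta z)=\zeta+O(z^{-2})\ \text{ in }S_M,
\]
for every $M$th root of unity $\zeta$.
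\end{lem}

\begin{proof}
If $v$ is holomorphic in $S_M$ and $v'(z)=O(z^{-3})$ as $z\to\infty$, then
$v(z)=c+O(z^{-2})$ for a constant $c$. To see this, integrate $v'$ along a
circular arc from $z$ to $|z|$ and then along the real axis to $+\infty$. This
applies in $S_1$ to $E(z)-\log z$, whose derivative is $-e^{-z}/z$. It also
applies in $S_M$ to $u_M$, with $c=1$. Finally, a change of variable gives
$u_M(\zeta z)=\zeta u_M(z)$.
\end{proof}

The number $\gamma$ is Euler's constant, but its value plays no role.

\section{Explicit functions with wandering domains of any itinerary}
\label{sec:wd}

In $S_1$, the function $1-e^{-z/r}$ is close to $0$ when $|z|$ is much smaller
than $r$ and close to $1$ when $|z|$ is much larger than $r$. A series of such
terms therefore behaves like a step function whose values we can choose.
Adding $-nE(z)$ cancels the factor $z^n$ in \eqref{eq:f}.

\begin{proof}[Proof of Theorem~\ref{thm:wd}]
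Put $b_0:=-n\gamma$ and, for $j\geqslant1$,
\[
b_j:=s_j\,(j+1)!,\qquad c_j:=b_j-b_{j-1},\qquad r_j:=\exp(j!/2).
\]
Define
\begin{equation}\label{eq:g-wd}
g(z):=-nE(z)+\sum_{j=1}^\infty c_j\bigl(1-e^{-z/r_j}\bigr).
\end{equation}
Since $c_j=O((j+1)!)$, we have $\sum_j|c_j|r_j^{-1/2}<\infty$. In particular,
the series in \eqref{eq:g-wd} converges locally uniformly, so $g$ is entire,
and $g(0)=0$.

For $k\geqslant3$ let $D_k:=\exp D(k!,1)\subseteq S_1$. If $z\in D_k$, then
$|z|<3r_k^2$ and $\Re z>r_k^2/6$. Also $r_k^2\leqslant r_j^{1/2}$ for $j>k$,
and $|1-e^{-w}|\leqslant|w|$ for $\Re w>0$. Thus, for $z\in D_k$,
\[
|e^{-z/r_j}|\leqslant e^{-r_k/6}\quad(j\leqslant k),\qquad
|1-e^{-z/r_j}|\leqslant 3r_j^{-1/2}\quad(j>k).
\]
So on $D_k$ the series in \eqref{eq:g-wd} differs from
$c_1+\dots+c_k=b_k+n\gamma$ by at most
\[
e^{-r_k/6}\sum_{j\leqslant k}|c_j|+3\sum_{j>k}|c_j|r_j^{-1/2}.
\]
This tends to $0$ as $k\to\infty$, since the first sum is $O((k+2)!)$ and the
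second is the tail of a convergent series. By Lemma~\ref{lem:asymp},
\[
g(z)=s_k\,(k+1)!-n\log z+o(1)\quad\text{as }k\to\infty,
\text{ uniformly for }z\in D_k.
\]
Hence $g$ is non-constant and, by \eqref{eq:sym}, the map \eqref{eq:f}
satisfies
\[
f(z)^{s_k}=\exp\bigl((k+1)!+o(1)\bigr)\quad\text{uniformly for }z\in D_k.
\]
Therefore \eqref{eq:chain} holds for some $K$, and Lemma~\ref{lem:chain} gives
Fatou components $U_k\subseteq I_e(f)$ with $f(U_k)\subseteq U_{k+1}$ for
$k\geqslant K$.

Suppose that $U_m=U_{m+p}$ with $m\geqslant K$ and $p\geqslant1$. Take
$z\in D_m^{\eps_m}$ and $w:=f^p(z)$. Both points lie in $U_m$, but
\[
\left|\frac{\log|f^k(w)|}{\log|f^k(z)|}\right|
\geqslant\frac{(m+p+k)!-1}{(m+k)!+1}\to\infty\quad\text{as }k\to\infty,
\]
contrary to \eqref{eq:harnack}. So $U_K$ is a wandering domain.
\end{proof}

\section{Explicit functions with Baker domains of any periodic itinerary}
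\label{sec:bd}

We need the following part of Cowen's theorem \cite{Cow81}. See
\cite[Lemma~2.1]{BZ12} for the full statement, and the paragraph after it for
the correspondence with the three types of \cite{FH06}.

\begin{lem}[Cowen]\label{lem:cowen}
Let $U\subsetneq\C$ be a simply connected domain and let $G:U\to U$ be
holomorphic and without fixed points. Suppose that the space of grand orbits
$U/G$ is not an annulus of finite modulus. Then there are a domain
$V\subseteq U$ with $G(V)\subseteq V$, a univalent map $\phi:V\to\C$ and
$\tau\in\{1,i,-i\}$ such that $\phi\circ G=\phi+\tau$ on $V$, and $\phi(V)$
contains a translate of each compact subset of the right half-plane.
\end{lem}

From this we deduce a criterion that involves a single orbit. The last step of
its proof is the known description of the hyperbolic type in terms of $\rho_U$
(compare \cite[Lemma~2.3]{BZ12}).

\begin{lem}\label{lem:hyp}
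Let $U$ be a Baker domain of a transcendental self-map $f$ of $\C^*$. Suppose
that $U$ is disjoint from a straight ray from $0$ to $\infty$, and that there
are $z_0\in U$ and $c>0$ with $\bigl|\log|f^k(z_0)|\bigr|\geqslant ck$ for all
$k$. Then $U$ is simply connected and hyperbolic.
\end{lem}

\begin{proof}
A Jordan curve $\Gamma\subseteq U$ misses the ray, so it does not surround
$0$, and $\log|f^k|$ is harmonic inside $\Gamma$. By Lemma~\ref{lem:harnack},
$\bigl|\log|f^k|\bigr|\to\infty$ uniformly on $\Gamma$, and so $\log|f^k|$ has
constant sign on $\Gamma$ for each large $k$. By the maximum principle,
$\bigl|\log|f^k|\bigr|\to\infty$ uniformly inside $\Gamma$ as well. Hence the
inside of $\Gamma$ lies in $U$, and $U$ is simply connected.

Let $N$ be the period of $U$ and let $G:=f^N$, which has no fixed point in
$U\subseteq I(f)$. The hyperbolic density of the plane slit along the ray is
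at least $1/(2|z|)$, so $\rho_U(z,w)\geqslant\frac12\bigl|\log|z/w|\bigr|$ for
$z,w\in U$. Together with the triangle inequality and the Schwarz--Pick lemma,
this gives, for all $z\in U$ and $k\in\N$,
\[
\tfrac12\Bigl(cNk-\bigl|\log|z_0|\bigr|\Bigr)
\leqslant\rho_U\bigl(z_0,G^k(z_0)\bigr)
\leqslant2\rho_U(z_0,z)+k\,\rho_U\bigl(z,G(z)\bigr).
\]
Dividing by $k$ and letting $k\to\infty$, we obtain
$\rho_U(z,G(z))\geqslant cN/2$ for all $z\in U$.

If $U$ were not hyperbolic, the set $\phi(V)$ in Lemma~\ref{lem:cowen} would
contain discs $D(w,r)$ with $r$ arbitrarily large. For $z:=\phi^{-1}(w)$, the
Schwarz--Pick lemma would give
$\rho_U(z,G(z))\leqslant\rho_{D(w,r)}(w,w+\tau)$. The right-hand side tends to
$0$ as $r\to\infty$, a contradiction.
\end{proof}

A polynomial in $u_M$ is asymptotically constant in each of the $M$ sectors
$\zeta S_M$, $\zeta^M=1$, and the constants can be prescribed by
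interpolation. We place the Baker domains in the sectors of the upper
half-plane, and use the sector $S_M$ to obtain a ray of non-escaping points.

\begin{proof}[Proof of Theorem~\ref{thm:bd}]
Let $N$ be the least period of $e$ and put $M:=2N+1$. Let
$\zeta_0,\dots,\zeta_{N-1}$ be the $M$th roots of unity with positive
imaginary part, and set $\zeta_{k+N}:=\zeta_k$ for $k\in\N_0$. Choose
polynomials $P$ and $Q$ with real coefficients such that
\[
P(0)=Q(0)=Q(1)=0,\qquad P(1)=-n
\]
and, for $0\leqslant k<N$ (hence for all $k\in\N_0$),
\[
P(\zeta_k)=s_k-n,\qquad Q(\zeta_k)=s_k\log(2\zeta_{k+1})-n\log\zeta_k.
\]
They are given by Lagrange's formula, with the conjugate values prescribed at
the points $\overline{\zeta_k}$. Define
\begin{equation}\label{eq:g-bd}
g(z):=P\bigl(u_M(z)\bigr)\,\frac{E(z^M)-\gamma}{M}+Q\bigl(u_M(z)\bigr).
\end{equation}
This function is entire and real on the real axis, and $g(0)=0$. If
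$\zeta^M=1$, then Lemma~\ref{lem:asymp} yields
\[
g(\zeta z)=P(\zeta)\log z+Q(\zeta)+O(1/z)\quad\text{as }z\to\infty
\text{ in }S_M.
\]
Since $P(1)\neq P(\zeta_0)$, the function $g$ is non-constant. By
\eqref{eq:sym}, the map \eqref{eq:f} satisfies
\begin{equation}\label{eq:f-bd}
f(\zeta z)=\zeta^ne^{Q(\zeta)}z^{n+P(\zeta)}\bigl(1+O(1/z)\bigr)
\quad\text{as }z\to\infty\text{ in }S_M.
\end{equation}

Taking $\zeta=1$ in \eqref{eq:f-bd}, we see that $f(x)\to1$ as $x\to+\infty$
and hence, by \eqref{eq:sym}, also as $x\to0^+$. As $f$ is positive on
$(0,+\infty)$, it maps this ray into a compact subset of itself. So the ray
does not meet $I(f)$.

Taking $\zeta=\zeta_k$ in \eqref{eq:f-bd}, we obtain
\begin{equation}\label{eq:linear}
f(\zeta_kz)^{s_k}=\zeta_{k+1}\bigl(2z+\eta_k(z)\bigr),\qquad
|\eta_k(z)|<C\quad\text{for }z\in S_M,\ |z|\geqslant1,
\end{equation}
where, by periodicity, $C$ does not depend on $k$. Choose $R\geqslant1$ with
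$D(R,C)\subseteq S_M$ and put
\[
t_k:=(2^k+1)R,\qquad D_k:=\zeta_k(t_k+S_M)\quad\text{for }k\in\N_0.
\]
Since $2t_k=t_{k+1}+R$, every $z\in t_k+S_M$ satisfies
\begin{equation}\label{eq:cone}
2z+\eta_k(z)\in t_{k+1}+D(R,C)+S_M\subseteq t_{k+1}+S_M.
\end{equation}
Thus \eqref{eq:chain} holds with $K=0$, and Lemma~\ref{lem:chain} gives Fatou
components $U_k\subseteq I_e(f)$ with $f(U_k)\subseteq U_{k+1}$. As
$D_N\subseteq D_0$ and $\eps_N=\eps_0$, we have $U_N=U_0$. So $U_0$ is a Baker
domain, and it is disjoint from $(0,+\infty)$. Finally, any
$z_0\in D_0^{\eps_0}$ satisfies
$\bigl|\log|f^k(z_0)|\bigr|\geqslant\log t_k\geqslant k\log2$. By
Lemma~\ref{lem:hyp}, $U_0$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Example~\ref{ex:two}]
This is the map \eqref{eq:f} with $n=-1$ and $g(z)=e^{-z}-1$, and the
alternating itinerary $e$ has $s_k=-1$ for all $k$. With
$\lambda:=\exp(1)>2$, we have $1/f(z)=\lambda z+O(1)$ as $z\to\infty$ in
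$S_1$. This is \eqref{eq:linear} with $M=1$, $\zeta_k=1$ and $\lambda z$ in
place of $2z$, and \eqref{eq:cone} remains true because $(\lambda-2)z\in S_1$.
As above, we obtain a Baker domain $U_0=U_2\subseteq I_e(f)$ containing a point
that escapes at the rate required in Lemma~\ref{lem:hyp}. We have
$U_1\neq U_0$, since the quotient in \eqref{eq:harnack} is positive.

It remains to find a ray that misses $U_0$. For $t>1$ we have
$e^t-e^{1/t}>t-1>\log t$, so $f(-t)<-1$. Hence $f$ maps $(-\infty,-1)$ into
itself. By \eqref{eq:sym} it also maps $(-1,0)$ into itself, and $f(-1)=-1$.
So the negative real axis does not meet $I_e(f)$, and Lemma~\ref{lem:hyp}
applies.
\end{proof}

\end{document}
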